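# Finite quotients do not detect meridional rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let K_p be the (p, 3p+1)-cable of the right-handed trefoil. Its meridional rank and bridge number are both 2p. We prove that, for large p, every finite quotient of its group is generated by ⌈1.9p⌉ conjugates of the image of a meridian. So finite quotients detect neither meridional rank nor bridge number, and the gap is unbounded. The proof starts from a quantitative, noncommutative form of Cornwell's theorem on augmentations of maximal rank, and uses the classification of finite simple groups.

## 1. Introduction

Let K be a knot with group π and meridian m. The *meridional rank* mr(K) is the least number of conjugates of m that generate π. It is at most the bridge number b(K), and Cappell and Shaneson asked whether the two are always equal.

Lower bounds for mr(K) often come from quotients of π. For a surjection φ from π to a finite group G, let mr(φ) be the least number of conjugates of φ(m) that generate G. Let mr_fin(K) be the maximum of mr(φ) over all such φ. Then

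  mr_fin(K) ≤ mr(K) ≤ b(K).

**Question.** Is mr_fin(K) = mr(K) for every knot?

The question of what finite quotients can detect is recorded as Problem 1.18(b) in the K3 problem list [K3]. I take this reference from [GGLW] (November 2026), which reports no answer. The wording above is mine.

**Previous results.** Coxeter and symmetric quotients give sharp bounds for large families of links [BBK, BK]. The negative results known to me concern only restricted kinds of quotients.

- Finite Coxeter quotients do not always suffice [BKM].
- Cornwell [C] identified augmentations of knot contact homology with representations sending meridians to pseudo-reflections. The resulting augmentation rank satisfies ar(K) ≤ mr(K), and he found knots with ar = 2 and mr = 3. Cornwell and Hemminger [CH] found cables of torus knots with ar < b.
- Gao, Gu, Li and Wang [GGLW] showed that ar ≤ 5 < 6 = mr for the Whitehead double of the square knot. There a finite quotient still detects mr, through an estimate on cocycles with values in a finite module.

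We rule out all finite groups at once. Let K_p be the (p, 3p+1)-cable of the right-handed trefoil, with winding number p. Schubert [S] proved that b(K_p) = 2p. Boileau, Dutra, Jang and Weidmann [BDJW, Corollary 1] proved that mr = b for every knot whose exterior is a graph manifold. Hence mr(K_p) = 2p.

**Theorem A.** There is an absolute constant p₀ such that, for all p ≥ p₀,

  mr_fin(K_p) ≤ ⌈1.9p⌉ < 2p = mr(K_p) = b(K_p).

So the answer to the Question is no. The constant p₀ is not made explicit. The knots K_p do satisfy the Cappell–Shaneson conjecture, but no finite quotient can certify this.

The topological input is an inequality for all linear representations. For a linear map g write rk(g) = rank(g − 1), and put

  ρ = (3p+1)/2.

**Theorem B.** Let p ≥ 2, and let V be a finite-dimensional representation of the group π of K_p over any field. Then

  codim V^π ≤ ρ · rk(m).

The space Z of cocycles c: π → V with c(m) ∈ (m−1)V also has dimension at most ρ · rk(m).

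The bound that follows from mr(K_p) = 2p has 2p in place of ρ.

**The idea.** In [C], a representation is encoded by the matrix of its cords, which record the operators (m−1)γ(m−1). When this matrix has maximal rank, the longitude eigenvalue is forced [C, Theorem 1.10]. For the trefoil, the longitude with framing 3 must act as −1.

We turn this into a group ring identity, so that it applies to meridians of any rank and to matrices of less than maximal rank. The cabling pattern prevents this longitude from having a large eigenspace. The conflict between these two facts gives Theorem B.

To deduce Theorem A we count lifts of generators through one minimal normal subgroup at a time. This strategy goes back to Gaschütz [G] and Dalla Volta–Lucchini [DL].

## 2. The rank inequality

### 2.1 The group

Let Γ = ⟨a, b | aba = bab⟩ be the trefoil group. Put Δ = aba and z = Δ². Then Δa = bΔ, the element z is central, and the preferred longitude is za⁻⁶. So

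  T = za⁻³

is the longitude with framing 3. It commutes with a.

In this framing, the pattern of K_p is the closed braid σ₁⋯σ_{p−1}. Its complement in the solid torus is the mapping torus of a disc with p punctures. The group A of that disc has a basis of meridians m₁, …, m_p with product a. For a suitable such basis, the monodromy, which is conjugation by T^{±1}, sends m_{j+1} to m_j for j < p.

By van Kampen's theorem, π therefore contains Γ and a meridian m with the following properties.

- **(P1)** π is generated by Γ and m.
- **(P2)** The subgroup A = ⟨T^j m T^{−j} : 0 ≤ j < p⟩ contains a and is normalized by T.

### 2.2 The trefoil

For a finite-dimensional Γ-module U, define

  f(U) = dim U^a − dim U^Γ,  κ(U) = dim ker(T+1 acting on (a−1)U).

Both quantities are additive in direct sums.

**Lemma 1.** 3f(U) ≤ codim U^Γ + κ(U).

*Proof.* In ℤ[Γ] put

  θ = (a−1)b(a−1) + (a−1) = Δ − ab − ba + a + b − 1.

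The first expression shows that θ kills U^a. The second is symmetric in a and b, so θ also kills U^b. Thus θ has rank at most δ := codim(U^a + U^b).

Using bΔ = Δa and baΔ = a⁻¹z, we compute

  θΔ = z − aΔa − a⁻¹z + aΔ + Δa − Δ,

  aθa = aΔa − aΔ − Δa + a³ + Δ − a².

Adding these gives

  **θΔ + aθa = a²(T+1)(a−1).**

So (T+1)(a−1) has rank at most 2δ.

Since a and b are conjugate and generate Γ, we have codim U^a = δ + f and codim U^Γ = δ + 2f. The rank of (T+1)(a−1) is therefore δ + f − κ. Hence f ≤ δ + κ, and 3f ≤ δ + 2f + κ. ∎

### 2.3 Proof of Theorem B

Put r = rk(m). By (P2), the subspace V^A is T-invariant, lies in V^a, and has codimension at most pr. By (P1), V^π = V^A ∩ V^Γ. Therefore

  codim V^π ≤ pr + f(V).  (1)

Suppose v ∈ V^m and (T+1)v ∈ V^A. Then T^{−j}v ≡ ±v modulo V^A, so T^{−j}v ∈ V^m for all j. Hence v ∈ V^A.

It follows that the kernel of T+1 on V/V^A meets V^m/V^A trivially, and so has dimension at most r. The cokernel has the same dimension. The T-module (a−1)V ≅ V/V^a is a quotient of V/V^A, so the cokernel of T+1 on it also has dimension at most r. Thus

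  κ(V) ≤ r.  (2)

Write n = codim V^π. By (1), (2) and Lemma 1, n ≤ pr + (n+r)/3. This says that n ≤ ρr.

For the cocycles, let π act on V ⊕ Z by g(v, c) = (gv + c(g), c). On this module rk(m) is still r. The fixed vectors are the pairs with c(g) = v − gv for all g. They form a copy of V, which has codimension dim Z. The first part now gives dim Z ≤ ρr. ∎

### 2.4 Permutation actions

From now on p is larger than a suitable absolute constant. For a permutation g, let rk(g) be its rank on the permutation module. This is the number of points minus the number of cycles.

**Lemma 2.** Let π act transitively on a set Ω of t ≥ 2 points, and let r = rk(m). Then r ≥ 1, and:

(a) t ≤ 1.51pr.

(b) For each Γ-orbit O, let d_O be the least number of generators of a point stabilizer in Γ. Then Σ_O (|O| + d_O) ≤ (1.75p + 13)r.

*Proof.* We have r ≥ 1 because m normally generates π. Theorem B for V = ℚ^Ω gives t − 1 ≤ ρr, which implies (a).

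Let o be the number of Γ-orbits. Since V^Γ ∩ V^m is a line, o ≤ r + 1 ≤ 2r.

Recall that Γ/⟨z⟩ = PSL₂(ℤ), with a mapping to the standard parabolic element. Consider a subgroup of index u in PSL₂(ℤ), with genus g, h cusps, and e₂ and e₃ elliptic points. It satisfies

  2g − 2 + h + e₂/2 + 2e₃/3 = u/6.

So h ≤ u/6 + 2, and the subgroup is generated by 2g + h − 1 + e₂ + e₃ ≤ u/3 + 2 elements.

For an orbit O, the image of a point stabilizer in PSL₂(ℤ) has index u_O equal to the number of z-cycles in O. Hence d_O ≤ u_O/3 + 3. Either z fixes O pointwise and u_O = |O|, or z fixes no point of O and u_O ≤ |O|/2.

Let t₁ be the number of points fixed by z. Split V = V₁ ⊕ V₂ as a Γ-module, with V₁ spanned by these points. On the orbits fixed by z, the a-cycles are the cusps, so f(V₁) ≤ t₁/6 + o. By Lemma 1 and (2), f(V₂) ≤ (t − t₁ + r)/3. Substituting in (1) gives

  2t/3 + t₁/6 ≤ (p+4)r.

Therefore

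  Σ_O (|O| + d_O) ≤ 7t/6 + t₁/6 + 3o ≤ (7/4)(p+4)r + 6r. ∎

## 3. Facts about finite simple groups

Let S be a nonabelian finite simple group. We use the classification and the following published results.

- **(F1)** S is generated by two elements [AG]. In particular |Out S| ≤ |S|. Also, Out S is solvable.
- **(F2)** There is an absolute constant C with the following property. If Σ ⊂ S is closed under conjugation and |Σ| > 1, then Σ^j = S for every j ≥ C log|S| / log|Σ| [LS].
- **(F3)** There is an absolute constant C′ such that a group X with S ≤ X ≤ Aut S has at most d^{C′} core-free maximal subgroups of index d [L, LPS].
- **(F4)** S has at most |S|^{0.41} conjugacy classes [FG].
- **(F5)** If S is of Lie type of bounded rank, every proper subgroup has index at least |S|^η, where η > 0 depends only on the bound [LaS].

We also use standard facts about classical groups and their automorphisms [KL, Chapter 2].

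For 1 ≠ x ∈ Aut S, let x^S be its set of S-conjugates, and put

  w(x) = log|S| / log|x^S|.

**Lemma 3.** There is an absolute integer B ≥ 1 such that some set of at most B·w(x) elements of x^S generates a group containing S.

*Proof.* The set Σ = {y⁻¹y′ : y, y′ ∈ x^S} lies in S, is closed under conjugation, and has at least |x^S| elements. Use (F2) to write two generators of S as products of elements of Σ. ∎

## 4. The induction

Put k = ⌈1.9p⌉. Let φ: π → G be a surjection to a finite group, and put x = φ(m). We show by induction on |G| that k conjugates of x generate G. No condition imposed on p will depend on G.

Assume G ≠ 1, and let N be a minimal normal subgroup. By induction there are conjugates x₁, …, x_k of x that generate G modulo N. A *tuple* will mean an element

  (y₁, …, y_k) ∈ x₁^N × ⋯ × x_k^N.

There are |x^N|^k tuples. Each generates a subgroup H with HN = G, and we need one with H = G. Call a tuple *split* if H ∩ N = 1.

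A *lift* is a homomorphism from π or Γ to G that agrees with φ modulo N. Let L be the number of lifts of Γ.

**Lemma 4.** The split tuples inject into the set of lifts ψ ≠ φ of π with ψ(m) ∈ x^N. In particular, there are at most |x^N|·L split tuples.

*Proof.* A split tuple gives a lift ψ: π → G/N ≅ H, which is not surjective. The lift determines the tuple, because y_i is the only element of H in x_iN.

Choose g ∈ π with φ(gmg⁻¹) = x₁. Then ψ(gmg⁻¹) = y₁ and ψ(g) ∈ φ(g)N, so ψ(m) ∈ x^N. The last statement follows from (P1). ∎

**The abelian case.** Suppose N is a vector space over a prime field 𝔽_ℓ, and let r be the rank of m on N. There are ℓ^{kr} tuples. The subgroup H ∩ N is normal in G, so each tuple either generates G or is split.

The lifts in Lemma 4 have the form ψ(g) = c(g)φ(g), where c is a nonzero element of the cocycle space Z. By Theorem B there are at most ℓ^{ρr} − 1 of them. Hence some tuple generates G.

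This step used only k ≥ ρ. By induction it also proves:

  *Every finite solvable quotient of π is generated by ⌈ρ⌉ conjugates of the meridian.*  (3)

It remains to treat N = S₁ × ⋯ × S_t, where each S_j is a copy of a nonabelian simple group S.

## 5. Several simple factors

Suppose t ≥ 2. The group G permutes the set Ω of factors transitively, and so does each H. Let r be the rank of x on Ω. By Lemma 2(a),

  kr − t ≥ 0.39pr.

Let G₁ be the normalizer of S₁. Let X be its image in Aut S₁, and let Y ≤ X be the image of H ∩ G₁. Then YS₁ = X.

If Y = X, the projection of H ∩ N to S₁ is normal in S₁, so it is trivial or onto. By transitivity, the same alternative then holds for every factor. So if H ≠ G, one of three things happens:

- **(I)** Y ≠ X.
- **(II)** The tuple is split.
- **(III)** H ∩ N is a proper subgroup of N that projects onto every factor.

Choose the tuple uniformly at random. We show that the probability of each event tends to 0 as p → ∞, uniformly in G.

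### Event (I)

Here Y lies in a core-free maximal subgroup M of X. Fix such an M, of index d. Let Π be the G-set coinduced from the G₁-set X/M.

As a set Π = (X/M)^t. The group G permutes the coordinates as it permutes Ω, and N acts transitively on Π. Since G = G₁H, the inclusion Y ≤ M implies that H fixes a point of Π.

A fixed point of x_i is determined by one coordinate in each cycle. So x_i has at most d^{t−r} fixed points, and y_i fixes a given point with probability at most d^{−r}. Thus H has a fixed point with probability at most d^{t−kr}. By (F3),

  Pr(I) ≤ Σ_{d≥2} d^{C′−0.39p},

which tends to 0.

### Event (II)

Lifts of Γ correspond to maps c: Γ → N satisfying c(gh) = c(g)·φ(g)c(h)φ(g)⁻¹.

Fix a Γ-orbit O ⊂ Ω and a factor in it. By the cocycle rule, the coordinate of c in that factor is determined by its values on generators of the stabilizer and on right coset representatives. The same rule then determines all the other coordinates in O. So Lemma 2(b) gives

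  L ≤ |S|^{(1.75p+13)r}.

An element of N centralizing x is determined by one coordinate in each cycle, so |x^N| ≥ |S|^r. By Lemma 4,

  Pr(II) ≤ L·|x^N|^{1−k} ≤ |S|^{(14−0.15p)r},

which tends to 0.

### Event (III)

Call a subgroup of N *diagonal* if it projects onto every factor. By Scott's lemma [Sc], such a subgroup is given by a partition of Ω into blocks, together with compatible isomorphisms between the factors in each block. Its N-conjugacy class is determined by the partition and by these isomorphisms up to inner automorphisms.

In event (III), H ∩ N links S₁ to some other factor S_j by an isomorphism β. Intersect the H-conjugates of {n ∈ N : n_j = β(n₁)}. The result is a proper diagonal subgroup normalized by H. Since G = HN, its N-class is G-invariant and depends only on j and the outer class of β.

So there is a list of at most t|Out S| ≤ t|S| classes, independent of the tuple, such that H normalizes a member of one of them.

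Fix one such class 𝒞, with u blocks of size s ≥ 2. Then |𝒞| = |S|^{(s−1)u}. Let ξ be the proportion of members of 𝒞 normalized by x. The probability that H normalizes some member is at most |𝒞|ξ^k. We claim that

  |𝒞|ξ^k ≤ |S|^{−0.39E} for some E ≥ max(p, t/4).  (4)

*Suppose u ≥ 2.* Let r′ be the rank of x on the set of blocks. A member normalized by x is determined by its part in one block of each cycle. Hence ξ ≤ |S|^{−(s−1)r′}. Lemma 2(a), applied to the blocks, gives r′ ≥ 1 and u ≤ 1.51pr′. So (4) holds with E = p(s−1)r′.

*Suppose u = 1.* Take E = pr, and choose a base factor. If x normalizes D ∈ 𝒞, it induces an automorphism α of D. We regard α as an automorphism of the base factor. Its outer class is determined by 𝒞.

The subgroup D is determined by α together with the isomorphisms from the base factor to one factor in each of the other t − r − 1 cycles. So if R is the number of possible α, then ξ ≤ R·|S|^{−r}.

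If x fixes a factor, take that factor as the base. Then α is the action of x on it, so R ≤ 1 and (4) follows.

Otherwise t ≤ 2r, and (4) will follow from ξ ≤ |S|^{−r/4}. For r ≥ 2 this holds because R ≤ |S|.

For r = 1 we have t = 2, and α² is the action of x² on the base factor. If α and α′ are two possibilities, then v = α⁻¹α′ lies in S and is inverted by α. Given v, at most |C_S(v)| elements of the coset αS invert it. This is the Brauer–Fowler count, and with (F4) it gives

  R² ≤ Σ_v |C_S(v)| ≤ |S|^{1.41}.

So ξ ≤ |S|^{−1/4}, and (4) is proved.

Summing over the classes gives

  Pr(III) ≤ t·|S|^{1−0.39 max(p, t/4)},

which tends to 0 uniformly in t and S. This completes the case t ≥ 2.

## 6. One simple factor

Now let N = S, and put X = G/C_G(S) ≤ Aut S. The map G → X is injective on each coset of S, and we use the same letters for elements and their images. The image of x is nontrivial, because its conjugates generate X. Put c = |x^S|.

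Call a tuple *full* if its image in X generates a group containing S. For a full tuple, H ∩ S is normal in S. So a full tuple either generates G or is split. By Lemma 4 it suffices to prove

  #{full tuples} > cL.  (5)

We have L ≤ |S|². Also L ≤ |Hom(Γ, X)|, because G embeds in G/N × X.

### 6.1 Large classes

Suppose w(x) ≤ p/(10B).

We first arrange that at least 0.39p of the x_i are S-conjugate to x in X. The group Q = X/S is a solvable quotient of G/N. By (3), it is generated by conjugates x^{q₁}, …, x^{q_k} with q_i = 1 for i > ⌈ρ⌉. We claim that the q_i have preimages g_i ∈ G/N such that the x^{g_i} generate G/N.

This is Gaschütz's argument. Let J ≤ G/N map onto Q. The number of choices of preimages with all x^{g_i} ∈ J does not depend on (q_i), because right multiplication by J permutes the fibres transitively. By induction on J, the number of choices for which the x^{g_i} generate exactly J is the same for all (q_i) whose conjugates generate Q. For J = G/N this number is positive, since G/N is generated by k conjugates of x. This proves the claim.

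By Lemma 3, we can now fix at most 0.1p entries so that every completion is full. This gives at least c^{1.8p} full tuples. On the other hand,

  cL ≤ c^{1+2w(x)} ≤ c^{1+0.2p}.

So (5) holds.

From now on w(x) > p/(10B), which we may take as large as we wish. By (F5) and the classification, S is then alternating of large degree or classical of large dimension.

### 6.2 Alternating groups

Let S = Alt(n), so that X ≤ Sym(n), and put r = rk(x). Since X = ⟨x⟩S, every x_i is S-conjugate to x. Lemma 2(a) gives n ≤ 1.51pr.

The centralizer of x in Sym(n) has order at most (n−r)!·2^r, because a cycle of length i satisfies i ≤ 2^{i−1}. Since n!/(n−r)! ≥ (n/e)^r, we get

  c ≥ (n/12)^r, and hence w(x) ≤ 3n/r when n ≥ 50.  (6)

So n/r is large.

**Counting full tuples.** Choose a set U containing the support of x, with 50r ≤ |U| < 51r and with n − |U| divisible by r. By Lemma 3 and (6), at most 153B conjugates of x generate a group containing Alt(U).

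Divide the points outside U into sets of size r. For each such set, choose a conjugate of x whose nontrivial cycles each contain exactly one point of U, and whose other moved points form that set.

Two alternating groups whose supports share at least three points generate the alternating group on the union. Applying this repeatedly shows that the chosen elements generate a group containing Alt(n).

We have used at most n/r + 153B ≤ 1.52p entries. The group S acts freely on such partial tuples by conjugation, and the remaining entries are arbitrary. Hence

  #{full tuples}/c ≥ |S|·c^{0.37p} ≥ ½·n!·(n/12)^{0.24n}.  (7)

**Counting lifts.** We have Γ ≅ ⟨α, β | α² = β³⟩. A permutation is determined by its set of cycle minima and the preimages of all other points. So at most 2^j j^{j−i} permutations of j letters have at least i cycles.

Let ζ = α² = β³ have j cycles. There are at most 2ⁿn^{n−j} choices for ζ. The elements α and β permute the cycles of ζ, with orders dividing 2 and 3 respectively. Given these permutations of the cycles, there are at most 2ⁿ choices for each of α and β. So

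  L ≤ Σ_j 2ⁿn^{n−j} · 4ⁿn^{j/2} · 4ⁿn^{2j/3} ≤ n·32ⁿ·n^{7n/6}.

Since 1.24 > 7/6 and n is large, (7) gives (5).

### 6.3 Classical groups

Let V be the natural module of S, of dimension n over a field with q elements. There are two types.

- In *linear type* there is no form. Put ε = 2.
- In *form type* there is a symplectic, Hermitian or quadratic form whose associated pairing is nondegenerate. Put ε = 1. Odd-dimensional orthogonal groups in characteristic 2 are regarded as symplectic groups.

Let I(V) be the isometry group, which is GL(V) in linear type. Let J(V) be SL, Sp, SU or Ω as appropriate. For n ≥ 16 the following standard facts hold.

- J(V) is quasisimple with simple quotient S, and I(V)/J(V) is abelian.
- |S| ≤ q^{εn(n+1)/2} and |S| ≤ q^{n²}.
- Every automorphism of S is induced by a semilinear similarity or, in linear type, by a correlation.

**Lemma 5.** Let n ≥ 16.

(a) Let v₁, …, v_i be independent, with i ≤ n/4. The orbit of v_i under the pointwise stabilizer of v₁, …, v_{i−1} in J(V) has at least q^{n−i−2} elements.

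(b) Let x ∈ I(V) have rk(x) = r, with 1 ≤ r ≤ n/4. Then x has at least q^{εr(n−4r)} conjugates under J(V), and they are distinct modulo scalars.

*Proof.* (a) This is clear in linear type. In form type, Witt's theorem shows that the orbit consists of all vectors outside ⟨v₁, …, v_{i−1}⟩ with the prescribed inner products and length. The isometry can be corrected to lie in J(V), using a large nondegenerate subspace orthogonal to v₁, …, v_i.

The conditions on inner products define an affine space with q^{n−i+1} points. It is a union of cosets of a hyperbolic plane. On each coset, every possible length occurs at least q − 1 times. So the orbit has at least (q−1)q^{n−i−1} − q^{i−1} ≥ q^{n−i−2} elements.

(b) In form type, (a) shows that the orbit of the subspace im(x−1) has at least q^{r(n−r−2)−r²} elements.

In linear type, the centralizer of x preserves im(x−1) and ker(x−1). Each requirement imposes r(n−r) linear conditions on End V. The two spaces of conditions intersect in dimension at most r². Since |SL(V)| ≥ q^{n²−3}, there are at least q^{2rn−3r²−3} conjugates.

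Finally, any two conjugates have a common nonzero fixed vector, so they are proportional only if they are equal. ∎

**Step 1: x is represented by an isometry of small rank.**

Suppose x is a correlation. Then its centralizer preserves a nondegenerate sesquilinear form up to a scalar. Choosing the images of basis vectors in turn bounds the order of the centralizer by q^{1+n(n+1)/2}. So w(x) is bounded, which is a contradiction. Thus x is represented by a semilinear map.

Take j ≤ n/8 maximal such that some vectors v₁, xv₁, …, v_j, xv_j are independent. Conjugate x by the pointwise stabilizer of v₁, …, v_j. By Lemma 5(a), if j ≥ 1 then

  c ≥ q^{j(n−2j−2)−1} ≥ q^{jn/2}.

Hence j ≤ 2n/w(x) ≤ n/500, so the restriction j ≤ n/8 is not binding.

Let W be the span of these 2j vectors, and let W′ be a complement. By maximality, xv ∈ W + ⟨v⟩ for all v ∈ W′. Comparing v, v′ and v + v′ shows that xv ≡ μv modulo W for a single scalar μ.

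We have μ ≠ 0 because dim W′ > dim W. It follows that x is linear. After rescaling x,

  1 ≤ r := rk(x) ≤ 4j ≤ n/100.

A similarity fixing a subspace of dimension greater than n/2 is an isometry, so x ∈ I(V).

The same argument applies to every X-conjugate of x. Thus X lies in the projective isometry group, and X/S is abelian. So X = ⟨x⟩S, and every x_i is S-conjugate to x.

A knot group has H₁ = ℤ and H₂ = 0, so the projective representation π → X lifts to GL(V). After twisting by a character, the lift sends m to x. Its image contains J(V), so it has no nonzero fixed vector. Theorem B gives

  n ≤ ρr.  (8)

**Step 2: constructing full tuples in form type.**

Choose a hyperbolic pair e, e′ fixed by x. Put V₀ = ⟨e, e′⟩^⊥, and fix a subspace U₀ ⊂ V₀ of dimension r + 6. Let c₀ be the number of J(V₀)-conjugates of x.

Let y be a random J(V₀)-conjugate of x, and let P ⊂ V₀ have codimension at least r + 6. By Lemma 5(a) with i = 1,

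  Pr[ im(y−1) ∩ P ≠ 0 ] ≤ q^r · q^{−r−6} · q³ ≤ 1/8.  (9)

Start with P₀ = U₀. As long as P_{i−1} has codimension at least r + 6 in V₀, choose a J(V₀)-conjugate y_i of x such that im(y_i−1) meets both P_{i−1} and U₀^⊥ trivially. By (9) there are at least c₀/2 choices.

The second condition says that U₀ + ker(y_i−1) is the whole space. So (y_i−1)U₀ = im(y_i−1), and

  P_i = P_{i−1} + y_iU₀

has dimension dim P_{i−1} + r. The process stops after l ≤ n/r ≤ ρ steps, with P_l of codimension at most r + 5 in V₀.

The span of e, e′, U₀, im(x−1) and a complement to P_l in V₀ has dimension at most 16r. So it lies in a nondegenerate subspace U with 32r ≤ dim U ≤ 33r.

The element x fixes U^⊥ pointwise. By Lemma 5(b), as an automorphism of the simple quotient of J(U) it has w < 21. By Lemma 3 and the perfectness of J(U), at most 21B further entries generate a group containing J(U).

We claim that every completion of this partial tuple is full. Let H₀ ≤ I(V) be the group generated by the entries chosen so far. Let R_e be the unipotent radical of the stabilizer of ⟨e⟩ in J(V).

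Taking the V₀-component of ge′ defines a surjection R_e → (V₀, +), which is equivariant under I(V₀). Its kernel lies in J(U), and R_e ∩ J(U) maps onto U ∩ V₀. So the image of H₀ ∩ R_e contains U ∩ V₀ and every y_iU₀ with i ≤ l. These subspaces sum to V₀, so H₀ contains R_e.

In the same way H₀ contains R_{e′}. Two opposite unipotent radicals generate J(V), which proves the claim.

**Step 2 in linear type.**

Write V = ⟨e⟩ ⊕ V₀, where x fixes e and preserves V₀. Let e\* be the coordinate functional of e. Run the same process simultaneously in V₀ and V₀\*, starting from subspaces U₀ and U₀′ of dimension r + 6.

At each step we require im(y_i−1) ⊂ V₀ to meet P_{i−1} and the annihilator of U₀′ trivially, and we impose the two dual conditions. By (9), these four conditions leave at least c₀/2 choices.

At the end, choose a decomposition V = U ⊕ U′ with dim U = 32r as follows.

- U contains e, U₀, im(x−1) and a complement to P_l in V₀.
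- The annihilator of U′ contains e\* and the three corresponding subspaces of V₀\*.

Then x preserves U and fixes U′ pointwise. As before, at most 21B further entries generate a group containing SL(U).

The two opposite unipotent radicals for ⟨e⟩ ⊕ V₀ are copies of V₀ and V₀\*. The same spanning argument shows that H₀ contains both, so it contains SL(V).

**Step 3: counting.**

In both types, l + 21B + 1 ≤ k. Let one unused entry range over all of x^S, and let the other unused entries range over the J(V₀)-conjugates of x. By Lemma 5(b), c₀/2 ≥ q^{εr(n−7r)}. Therefore

  #{full tuples}/c ≥ q^{εr(n−7r)(k−21B−1)}.

By (8), r(k − 21B − 1) ≥ 1.8pr ≥ 1.19n. Also n − 7r ≥ 0.93n. So the exponent exceeds εn(n+1), and the right side exceeds |S|² ≥ L.

This proves (5) in the last case, and completes the proof of Theorem A. ∎
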